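\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Prob}[Thm]{Problem}
\newtheorem*{thma}{Main Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Holomorphic factorization of mappings into Oka manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Oka manifold $Y$ and every $d$ there is a single entire map $\C^N\to Y$ through which all null-homotopic holomorphic maps from Stein spaces of dimension at most $d$ factor. A generic map will do once $N$ exceeds a linear function of $d$ and $\dim Y$. Linear growth in $d$ is necessary unless $Y$ is aspherical. If $Y$ is also Stein, then homotopic maps from such spaces differ by one deformation along a generic spray of high rank. For a preassigned dominating spray no finite number of deformations need suffice.
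\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A first course in complex analysis teaches that an entire function without zeros has the form $e^g$. Thus one fixed map, $\exp\colon\C\to\C^*$, turns a nonlinear space of holomorphic maps into the image of a linear one. The same formula describes all null-homotopic holomorphic maps from any complex space into $\C^*$. The reason is that $\exp$ is a covering, and this reason is not available for a target with higher homotopy groups.

A formula of this kind exists nevertheless for $\mathrm{SL}_n(\C)$. \textsc{Vaserstein} \cite{Vas}, after joint work with \textsc{Thurston} \cite{TV}, wrote null-homotopic continuous maps from finite dimensional spaces into $\mathrm{SL}_n(\C)$ as products of unipotent matrices. \textsc{Gromov} \cite[3.5.G]{Gro} asked for the holomorphic counterpart, and \textsc{Ivarsson} and \textsc{Kutzschebauch} \cite{IK} proved it. Their bound for the number of factors depends only on $n$ and on the dimension $d$ of the Stein source. So one multiplication map $\C^N\to\mathrm{SL}_n(\C)$ takes over the role of $\exp$ for all sources of dimension $d$. The symplectic groups were treated by \textsc{Ivarsson}, \textsc{Kutzschebauch} and \textsc{L\o w} \cite{IKL} and by \textsc{Schott} \cite{Sch}. These proofs find complete vector fields on the fibers of the multiplication map by working with its equations.

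As explained in \cite{IK}, \textsc{Gromov} came to the problem from a question that has nothing to do with groups, that of s-homotopies. A \emph{spray} on a complex manifold $Y$ is, for us, a holomorphic map $s\colon Y\times\C^N\to Y$ with $s(y,0)=y$. It is \emph{dominating} if every $s(y,\cdot)$ is a submersion at $0$. An \emph{$s$-deformation} replaces $f\colon X\to Y$ by $s(f,g)$, where $g\colon X\to\C^N$ is holomorphic. The general questions are then the following.

\medskip\noindent
{\sl Which complex manifolds have an entire map through which all null-homotopic holomorphic maps from Stein spaces of a given dimension factor? Can a homotopy between holomorphic maps be replaced by finitely many $s$-deformations?}

\medskip
Recall that $Y$ is an \emph{Oka manifold} if holomorphic maps from neighborhoods of compact convex sets in Euclidean spaces to $Y$ can be approximated on these sets by entire maps \cite{F1}. We answer the first question completely.

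\begin{thma}[see Theorem \ref{t:main}]
Let $Y$ be a connected Oka manifold of dimension $n$, let $d\ge0$, and let $N\ge 40(2d+n+1)$. Then there is a holomorphic map $\Psi\colon\C^N\to Y$ such that every null-homotopic holomorphic map $f\colon X\to Y$ from a reduced Stein space of dimension at most $d$ can be written as
$$f(x)=\Psi\bigl(g_1(x),\dots,g_N(x)\bigr),\qquad g_1,\dots,g_N\in\cO(X).$$
Among the entire maps with a prescribed value at $0$, those with this property form a residual set.
\end{thma}

The hypothesis is necessary. Indeed $\Psi$ is onto, and \textsc{An}, \textsc{Du}, \textsc{Guo}, \textsc{Wang} and \textsc{Xie} \cite{ADGWX} have shown that a manifold which is a surjective holomorphic image of $\C^N$ is Oka. The theorem applies to all complex homogeneous manifolds, to all rationally connected projective manifolds \cite{ADGWX}, and to all K3 surfaces \cite{OAI}. For instance, the entire curves in a given K3 surface are all obtained by substituting arbitrary entire functions into one fixed map.

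Two earlier results for general Oka targets are close to ours. The existence of $\Psi$ for $d=0$ is \textsc{Forstneri\v c's} theorem \cite{F2} that an Oka manifold is a surjective image of a Euclidean space. \textsc{Kusakabe} \cite{Kus} constructed universal maps, whose reparametrizations approximate all other maps. Here every map is represented exactly and on the whole of $X$.

For the second question we show that the answer depends on the spray. On a Stein Oka manifold a generic spray of high rank needs only one deformation (Corollary \ref{c:spray}). On the other hand there is a dominating polynomial spray on $\C$ for which no finite number is enough (Proposition \ref{p:example}). Our maps $\Psi$ are not explicit, and the theorem says nothing about a map chosen in advance. In particular it does not contain the unipotent factorization of \cite{IK}.

The method is to build the map rather than to analyze its fibers. Given a local lift through $\Psi$, we push its boundary values out of a large ball while keeping them in their fibers. We then continue the lift to a closed submanifold which does not return to the ball. Outside the ball we use the Oka principle to redefine $\Psi$ so that the continuation is a lift as well. Countably many such problems turn out to account for all maps from all Stein spaces, and \textsc{Baire's} theorem solves them at once. The pushing adapts to fibers the technique of small tangential steps used for proper maps by \textsc{L\o w} \cite{Low}, \textsc{Dor} \cite{Dor}, and \textsc{Drinovec Drnov\v sek} and \textsc{Forstneri\v c} \cite{DF}.

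Section \ref{s:overview} contains the precise statement and reduces it to a density result. In Section \ref{s:change} this is reduced in turn to a lemma on pushing along fibers, which is proved in Sections \ref{s:tools} and \ref{s:push}. The last section shows that neither the growth of $N$ nor the need to choose the spray can be avoided.

\section{Statement of the results and outline of the proof}\label{s:overview}

Complex spaces are reduced and second countable. Until the end of Section \ref{s:push} we fix a connected Oka manifold $Y$ of dimension $n$, a connected Stein manifold $W$, a holomorphic map $p\colon W\to Y$, and integers
$$d\ge0,\qquad m=2d+1+\dim W+n,\qquad N\ge 40m .$$
We have not tried to optimize the constant. With the compact-open topology,
$$\cS=\{s\in\cO(W\times\C^N,Y): s(\cdot,0)=p\}$$
is a nonempty completely metrizable space. We write $\partial_zs$ for the differential of $s(w,z)$ in the variable $z\in\C^N$, and $B_R$ for the open ball of radius $R$ about $0\in\C^N$.

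Let $h\colon X\to W$ and $f\colon X\to Y$ be holomorphic. A \emph{lift} of $(h,f)$ is a holomorphic map $g$ into $\C^N$ with $f=s(h,g)$. It is \emph{regular} if $\partial_zs(h,g)$ is everywhere surjective. A lift induces the homotopy $\tau\mapsto s(h,\tau g)$, $0\le\tau\le1$, from $p\circ h$ to $f$. Two homotopies from $p\circ h$ to $f$ are called \emph{equivalent} if they are homotopic with fixed ends.

\begin{Thm}\label{t:main}
There is a residual set of maps $s\in\cS$ with the following properties. Let $X$ be a Stein space of dimension at most $d$, let $h\colon X\to W$ and $f\colon X\to Y$ be holomorphic, and let $\gamma$ be a homotopy from $p\circ h$ to $f$.
\begin{itemize}
\item[(a)] There is a regular lift $g\colon X\to\C^N$ of $(h,f)$ whose induced homotopy is equivalent to $\gamma$ over every compact subset of $X$.
\item[(b)] Suppose that $X$ is a manifold, that $K\subset X$ is compact and $\cO(X)$-convex, and that $g_0$ is a regular lift near $K$ whose induced homotopy is equivalent to $\gamma$ over $K$. Then $g$ can be chosen arbitrarily close to $g_0$ on $K$.
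\end{itemize}
\end{Thm}

The Main Theorem is the case where $W$ is a point. The case $W=Y$ concerns s-homotopies.

\begin{Cor}\label{c:spray}
Let $Y$ be a connected Stein Oka manifold of dimension $n$ and let $N\ge40(2d+2n+1)$. For a generic spray $s\colon Y\times\C^N\to Y$, any two homotopic holomorphic maps $f_0,f_1$ from a Stein space of dimension at most $d$ to $Y$ satisfy $f_1=s(f_0,g)$ for some holomorphic $g$. If $d\ge n$, there is a dominating spray with this property.
\end{Cor}

\begin{proof}
Take $W=Y$, $p=\id$, $h=f_0$ and $f=f_1$. If $d\ge n$, then $(\id,\id)$ has a regular lift $g_0\colon Y\to\C^N$. The spray $s(y,z+g_0(y))$ is dominating and has the same property as $s$.
\end{proof}

To treat all $X$, $h$ and $f$ together we work in the $m$-dimensional manifold
$$P=\C^{2d+1}\times W\times Y,$$
whose points are always written $x=(\xi,w,y)$. An \emph{$s$-section} over an open set $U\subset P$ is a holomorphic map $G\colon U\to\C^N$ such that
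\begin{equation}\label{e:section}
s(w,G(x))=y,\qquad x\in U.
\end{equation}
Differentiation in $y$ gives $\partial_zs\circ\partial_yG=\id$, so $\partial_zs$ is automatically surjective along a section.

A \emph{track} over a set $A\subset P$ is a continuous map $\gamma\colon A\times[0,1]\to Y$ with $\gamma(x,0)=p(w)$ and $\gamma(x,1)=y$. We write $\gamma\sim\gamma'$ if two tracks are homotopic through tracks. Any continuous solution $G$ of \eqref{e:section} has the track
$$\gamma_{s,G}(x,\tau)=s(w,\tau G(x)).$$
We shall use three standard facts. The first is proved with short geodesics of a Riemannian metric. The others are the neighborhood extension property and \textsc{Borsuk's} homotopy extension theorem for maps from closed subsets of metric spaces into the manifold $Y$.
\begin{itemize}
\item[(T1)] For every compact $C\subset Y$ there is $\varepsilon>0$ such that a track with values in $C$ is equivalent to every track at distance less than $\varepsilon$ from it.
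\item[(T2)] A track over a closed subset of $P$ extends to a neighborhood. Tracks which are defined near a compact set and equivalent over it are equivalent over a neighborhood.
\item[(T3)] If $\gamma$ is a track over $M$, $E\subset M$ is closed, and $\gamma'\sim\gamma|_E$, then $\gamma'$ extends to a track over $M$ equivalent to $\gamma$.
\end{itemize}

There are two simple ways of turning an approximate section into an exact one.

\begin{Lem}\label{l:stable}
Let $G$ be an $s$-section over a neighborhood $U$ of a compact set $K$. Let $s_i\to s$ in $\cS$ and $G_i\to G$ in $\cO(U,\C^N)$. Then for large $i$ there are injective holomorphic maps $\theta_i$ from a fixed neighborhood of $K$ into $U$, converging to the identity, such that $G_i\circ\theta_i$ is an $s_i$-section.
\end{Lem}

\begin{proof}
The maps $x\mapsto(\xi,w,s_i(w,G_i(x)))$ converge to the identity locally uniformly on $U$. For large $i$ they therefore have inverses $\theta_i$ on a fixed neighborhood of $K$. These preserve $\xi$ and $w$, and $s_i(w,G_i(\theta_i(x)))=y$.
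\end{proof}

Let $\mathcal E$ be the complex manifold of triples $(x,z,J)$ with $x\in P$, $z\in\C^N$ and $J\in\Hom(T_yY,\C^N)$. For given $s$ let $\mathcal E_0$ be the closed subset where $s(w,z)=y$ and $\partial_zs(w,z)\circ J=\id$.

\begin{Lem}\label{l:retract}
There is a holomorphic map $\pi$ from a neighborhood of $\mathcal E_0$ in $\mathcal E$ to $\C^N$ such that $s(w,\pi(x,z,J))=y$, and $\pi(x,z,J)=z$ on $\mathcal E_0$.
\end{Lem}

\begin{proof}
At points of $\mathcal E_0$ the equation $s(w,z+J\zeta)=y$ for $\zeta\in T_yY$ has the nondegenerate solution $\zeta=0$. By the implicit function theorem this extends to a holomorphic solution $\zeta(x,z,J)$ near $\mathcal E_0$. Put $\pi=z+J\zeta$.
\end{proof}

The main step says that a local section becomes global after a small change of $s$. Here and below $K$ is allowed to be empty.

\begin{Prop}\label{p:dense}
Let $M\subset P$ be a connected Stein open set, $\gamma$ a track over $M$, and $K\subset M$ a compact $\cO(M)$-convex set. Let $s\in\cS$ and let $G$ be an $s$-section near $K$ with $\gamma_{s,G}\sim\gamma$ over $K$. Then there are $s'\in\cS$, arbitrarily close to $s$, and an $s'$-section $G'$ over $M$, arbitrarily close to $G$ on $K$, with $\gamma_{s',G'}\sim\gamma$ over $M$.
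\end{Prop}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Step 1: the residual set.} Fix a countable base of relatively compact open sets in $P$. For each pair $V\subset V'$ of finite unions of basic sets choose a connected Stein open set between $V$ and $V'$, if there is one. This gives a countable family $\mathcal M$. A connected Stein open set $M$ is exhausted by relatively compact ones. Hence for every compact $L\subset M$ there is $M'\in\mathcal M$ with $L\subset M'\subset M$.

For $M'\in\mathcal M$ let $\mathcal L(M')$ consist of the $\cO(M')$-hulls of finite unions of closures of basic sets which are relatively compact in $M'$. This family is countable and contains a neighborhood basis of every compact $\cO(M')$-convex set. If $L'\in\mathcal L(M')$, the tracks over $M'$ fall into countably many classes under equivalence over $L'$, by (T1) and separability. Choose a representative of each class.

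A \emph{test} consists of a set $M'\in\mathcal M$, sets $L\subset L'$ in $\mathcal L(M')$, one of the representatives $\gamma'$ chosen for $L'$, and a member $\mathcal G$ of a fixed countable base of the space of continuous maps $L\to\C^N$. Let $\mathcal U$ be the set of those $s\in\cS$ which have a section $G$ near $L'$ with
$$G|_L\in\mathcal G\qquad\text{and}\qquad\gamma_{s,G}\sim\gamma'\ \text{ over } L'.$$
By Lemma \ref{l:stable} and (T1), $\mathcal U$ is open, so its boundary is nowhere dense. There are countably many tests. From now on let $s$ lie in the residual set obtained by deleting all these boundaries from $\cS$.

Suppose that $s$ has a section $G$ near the smaller set $L$ with $G|_L\in\mathcal G$ and $\gamma_{s,G}\sim\gamma'$ over $L$. Proposition \ref{p:dense} shows that $s\in\overline{\mathcal U}$, and therefore $s\in\mathcal U$.

\emph{Step 2: sections over Stein open sets.} Let $M\subset P$ be any Stein open set, and let $\gamma$, $K$, $G$ be as in Proposition \ref{p:dense}. We claim that $G$ can be approximated on $K$ by $s$-sections over $M$ whose tracks are equivalent to $\gamma$ over every compact set.

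We may assume that $M$ is connected. Exhaust it by compact $\cO(M)$-convex sets $K=K_0,K_1,\dots$, each in the interior of the next, and put $G_0=G$. Suppose $G_j$ is an $s$-section near $K_j$ with $\gamma_{s,G_j}\sim\gamma$ over $K_j$. Choose $M'\in\mathcal M$ with $K_{j+1}\subset M'\subset M$. The set $K_j$ is $\cO(M')$-convex. By (T2) there is $L\in\mathcal L(M')$ containing $K_j$ such that $G_j$ is defined near $L$ and $\gamma_{s,G_j}\sim\gamma$ over $L$. Choose $L'\in\mathcal L(M')$ containing $L\cup K_{j+1}$, and let $\gamma'$ represent the class of $\gamma|_{M'}$.

Step 1, applied to small neighborhoods $\mathcal G$ of $G_j|_L$, gives an $s$-section $G_{j+1}$ near $K_{j+1}$ which is as close as we like to $G_j$ on $K_j$ and has $\gamma_{s,G_{j+1}}\sim\gamma$ over $K_{j+1}$. If the errors decrease fast enough, the $G_j$ converge to an $s$-section over $M$ which is close to $G$ on $K$. By (T1) its track is equivalent to $\gamma$ over each $K_j$.

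\emph{Step 3: Stein spaces.} By \textsc{Narasimhan} \cite{Nar} there is a proper injective holomorphic map $\iota\colon X\to\C^{2d+1}$, which is an embedding if $X$ is smooth. Then $(\iota,h,f)$ maps $X$ homeomorphically onto a closed analytic set $X'\subset P$. This set is finite over $\C^{2d+1}$, hence Stein. The homotopy $\gamma$ is a track over $X'$, and by (T2) it extends to a neighborhood. By \textsc{Siu's} theorem \cite{Siu} this neighborhood contains a Stein open set $M\supset X'$. Step 2 with $K=\emptyset$ gives an $s$-section $G$ over $M$, and $g=G\circ(\iota,h,f)$ satisfies (a).

In case (b) we identify $X$ with the closed submanifold $X'$ of $M$. Then $K$ is $\cO(M)$-convex. Let $U\subset M$ be a Stein neighborhood of $K$ such that $g_0$ is defined on $X\cap U$. By Theorem B the surjection $\partial_zs(h,g_0)$ has a holomorphic right inverse $J$ on $X\cap U$, and both $g_0$ and $J$ extend holomorphically to $U$. Now $\pi(x,g_0(x),J(x))$ is an $s$-section near $K$ which agrees with $g_0$ on $X$. Apply Step 2 to it.
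\end{proof}

It remains to prove Proposition \ref{p:dense}.

\section{Changing the map outside a ball}\label{s:change}

We use two known theorems. The first is \textsc{Forstneri\v c's} Oka principle. Its application below is the only place in the proof of Theorem \ref{t:main} where the hypothesis on $Y$ enters.

\begin{Thm}[see {\cite[Theorem 5.4.4]{F1}}]\label{t:oka}
Let $S$ be a Stein manifold, $S'\subset S$ a closed complex subvariety, and $Q\subset S$ a compact $\cO(S)$-convex set. A continuous map from $S$ to an Oka manifold which is holomorphic near $Q$ and on $S'$ is homotopic, relative to $S'$, to holomorphic maps approximating it uniformly on $Q$.
\end{Thm}

The second is due to \textsc{Forstneri\v c} and \textsc{Ritter}.

\begin{Thm}[see {\cite[Theorem 15]{FR}}]\label{t:FR}
Let $M$ be a Stein manifold with $2\dim M<N$, let $A\subset M$ be compact and $\cO(M)$-convex, and let $G$ be a holomorphic map from a neighborhood of $A$ to $\C^N$ with $|G|>R$ on $\partial A$. Then $G$ can be approximated uniformly on $A$ by proper holomorphic embeddings $G'\colon M\to\C^N$ with $|G'|>R$ on $M\setminus A$.
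\end{Thm}

The boundary condition in Theorem \ref{t:FR} is supplied by the next lemma, in which $s$ is not changed.

\begin{Lem}\label{l:push}
Let $s\in\cS$, let $M\subset P$ be a Stein open set, and let $G$ be an $s$-section over a neighborhood $U\subset M$ of a nonempty compact $\cO(M)$-convex set $K$. Given $R,\varepsilon>0$, there are a smoothly bounded open set $D$ with $K\subset D\Subset U$ and $\cO(M)$-convex closure, and an $s$-section $\widetilde G$ near $\overline D$, such that
$$|\widetilde G-G|<\varepsilon\ \text{ on }K,\qquad |\widetilde G|>R\ \text{ on }\partial D,\qquad \gamma_{s,\widetilde G}\sim\gamma_{s,G}\ \text{ over }\overline D.$$
\end{Lem}

We postpone its proof to Section \ref{s:push}.

\begin{proof}[Proof of Proposition \ref{p:dense}]
Fix $R>0$ and a compact $\cO(W)$-convex set $W_0\subset W$. It is enough to make $s'$ close to $s$ on $Q=W_0\times\overline B_R$.

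Assume first that $K\ne\emptyset$. By (T2) and Lemma \ref{l:push} we may suppose that $G$ is an $s$-section near $\overline D$, that $|G|>R+4$ on $\partial D$, and that $\gamma_{s,G}\sim\gamma$ over $\overline D$. Since $N>2m$, on a neighborhood of $\overline D$ the map $G$ is a limit of injective holomorphic immersions omitting $0$. By Lemma \ref{l:stable} with $s_i=s$ we may suppose that $G$ itself is such an immersion.

Theorem \ref{t:FR} gives proper holomorphic embeddings $G_i\colon M\to\C^N$ with $G_i\to G$ uniformly on $\overline D$ and $|G_i|>R+4$ on $M\setminus D$. For large $i$ they omit $0$.

We first adjust $s$ inside the ball. The set $V=G(D)\cap B_{R+4}$ is a closed complex submanifold of $B_{R+4}$ not containing $0$. The maps $(G_i-G)\circ G^{-1}$ tend to zero on $V$. Give them the value $0$ at the origin. By \textsc{Cartan's} extension theorem and the open mapping theorem they extend to holomorphic maps $e_i\colon B_{R+4}\to\C^N$ tending to zero locally uniformly. For large $i$ the map $\id+e_i$ is injective on $B_{R+3}$ and has an inverse
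$$\varphi_i\colon B_{R+2}\to B_{R+3},\qquad\varphi_i(0)=0,\qquad\varphi_i\to\id .$$
If $i$ is large and $|G_i(x)|<R+2$, then $x\in D$ and $|G(x)|<R+3$, so $\varphi_i(G_i(x))=G(x)$. Therefore the maps $s_i(w,z)=s(w,\varphi_i(z))$ on $W\times B_{R+2}$ converge locally uniformly to $s$ and satisfy
\begin{equation}\label{e:inside}
s_i(w,0)=p(w),\qquad s_i(w,G_i(x))=y\quad\text{whenever } |G_i(x)|<R+2 .
\end{equation}

Fix a large $i$, and put $G'=G_i$ and $E=\{x\in M:|G'(x)|\le R+1\}\subset D$. Over $E$ the track $s_i(w,\tau G'(x))$ is uniformly close to $\gamma_{s,G}$. By (T1) and (T3) it extends to a track $\gamma'\sim\gamma$ over $M$.

If $K=\emptyset$, let instead $G'$ be a proper embedding of $M$ into an affine hyperplane missing $\overline B_{R+2}$, and put $s_i=s$ and $\gamma'=\gamma$. Then \eqref{e:inside} holds trivially.

Now we redefine the map outside the ball. The set
$$\Gamma=\{(w,G'(x)):x=(\xi,w,y)\in M\}$$
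is a closed complex submanifold of $W\times\C^N$, biholomorphic to $M$ and disjoint from $W\times\{0\}$. On the closed set $(W\times\overline B_{R+1})\cup\Gamma$ define a homotopy by
$$\Theta_\tau(w,z)=s_i(w,\tau z)\quad\text{for }|z|\le R+1,\qquad\quad\Theta_\tau(w,G'(x))=\gamma'(x,\tau).$$
The two formulas agree where both apply, and $\Theta_0(w,z)=p(w)$. By \textsc{Borsuk's} theorem $\Theta$ extends to a homotopy on $W\times\C^N$ with $\Theta_0(w,z)=p(w)$.

The map $\Theta_1$ is holomorphic near $Q$ and on $S'=(W\times\{0\})\cup\Gamma$. By Theorem \ref{t:oka} it is homotopic relative to $S'$ to a holomorphic map $s'$ which is close to $s_i$, and hence to $s$, on $Q$. Thus $s'\in\cS$ and $G'$ is an $s'$-section over $M$. The same homotopy shows that $\gamma_{s',G'}$ is equivalent to the track $\Theta_1(w,\tau G'(x))$.

Finally, the square $(\sigma,\tau)\mapsto\Theta_\sigma(w,\tau G'(x))$ is constant, equal to $p(w)$, on the sides $\sigma=0$ and $\tau=0$. So the tracks on its two other sides are equivalent. They are $\Theta_1(w,\tau G'(x))$ and $\gamma'$.
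\end{proof}

\section{Two lemmas on strongly pseudoconvex boundaries}\label{s:tools}

Our first lemma lets us move boundary values in directions which depend only smoothly on the boundary point. The compactness argument in its proof is the one behind the tightness of the algebra $A(D)$ in the sense of \textsc{Cole} and \textsc{Gamelin} \cite{CG}.

Let $\mathbb B$ be the open unit ball of $\C^{2m}$. We need the following facts about a smoothly bounded, strongly pseudoconvex, relatively compact open set $D$ in a Stein manifold of dimension $m$.
\begin{itemize}
\item[(D1)] The zero map is a locally uniform limit of proper holomorphic maps $D\to\mathbb B$ \cite[Theorem 1.1]{DF}.
\item[(D2)] There are $\beta>0$ and $C_D$ such that every smooth, bounded, $\bar\partial$-closed $(0,1)$-form $\alpha$ on $D$ equals $\bar\partial v$ for some $v$ with $\|v\|_{C^\beta(\overline D)}\le C_D\|\alpha\|_\infty$ \cite{Ker,HL}.
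\item[(D3)] Functions continuous on $\overline D$ and holomorphic in $D$ are uniform limits of functions holomorphic near $\overline D$ \cite{Ker,HL}.
\end{itemize}

\begin{Lem}\label{l:tight}
Let $K\subset U\subset M$ be as in Lemma \ref{l:push}. There are a smoothly bounded open set $D$ with $K\subset D\Subset U$ and $\cO(M)$-convex closure, and holomorphic maps $u_\nu$ from neighborhoods of $\overline D$ to $\mathbb B$, with the following properties.
\begin{itemize}
\item[(i)] $|u_\nu|\ge1/2$ on $\partial D$, and $u_\nu\to0$ locally uniformly in $D$.
\item[(ii)] Let $a(x,t)$ be a smooth vector valued function on $\overline D\times\overline{\mathbb B}$ which is holomorphic in $t$, and suppose that $a(\cdot,0)$ is holomorphic in $D$. Then, along a subsequence, there are maps $a_\nu$ holomorphic near $\overline D$ with
$$\sup_{x\in\overline D}|a_\nu(x)-a(x,u_\nu(x))|\to0 .$$
\end{itemize}
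\end{Lem}

\begin{proof}
Take a smooth strictly plurisubharmonic exhaustion $\rho$ of $M$ with $\rho<0$ on $K$ and $\rho>1$ off $U$. Let $I_0\subset(0,1)$ be a nondegenerate closed interval of regular values. Given $I_{\nu-1}$, pick $c_\nu$ in its interior. By (D1) there is a proper holomorphic map $u_\nu\colon\{\rho<c_\nu\}\to\mathbb B$ with $|u_\nu|<1/\nu$ on $\{\rho\le c_\nu-1/\nu\}$. By properness there is a nondegenerate closed interval $I_\nu\subset I_{\nu-1}$, to the left of $c_\nu$, with $|u_\nu|\ge1/2$ on $\rho^{-1}(I_\nu)$. Let $c$ be a point of all the $I_\nu$ and put $D=\{\rho<c\}$. Then (i) holds.

Since $u_\nu$ is holomorphic and $a$ is holomorphic in $t$,
$$\alpha_\nu:=\bar\partial\bigl[a(x,u_\nu(x))\bigr]=(\bar\partial_xa)(x,u_\nu(x)).$$
These forms are uniformly bounded. They tend to zero locally uniformly in $D$, because $(\bar\partial_xa)(x,0)=0$. Solve $\bar\partial v_\nu=\alpha_\nu$ by (D2). A subsequence of the $v_\nu$ converges uniformly on $\overline D$ to some $v$, and $\bar\partial v=0$. The maps $a(x,u_\nu(x))-v_\nu(x)+v(x)$ are continuous on $\overline D$ and holomorphic in $D$. Approximating them by (D3) proves (ii).
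\end{proof}

The second lemma provides the directions. It allows us to ignore the critical points of the functions that we want to increase.

\begin{Lem}\label{l:frame}
Let $T$ be a smooth Hermitian vector bundle of rank at least $35m+2$ over a compact manifold of real dimension less than $2m$. Let $\ell_1,\ell_2$ be smooth complex linear forms and $Q_1,Q_2$ smooth complex quadratic forms on $T$. For every $\eta>0$ there are smooth orthonormal sections $e_1,\dots,e_{2m}$ of $T$ such that all four forms have absolute value less than $\eta$ on the unit vectors in their span.
\end{Lem}

\begin{proof}
In this proof ``small'' means smaller than any positive number given in advance. In a bundle of rank at least $m$ the nowhere vanishing sections are dense, by transversality. So such a bundle has a unit section. Also, any linear form on it is small on a subbundle of corank one, namely the kernel of a nearby nowhere vanishing form.

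Let $Q$ be a quadratic form, with polarization $Q(\cdot,\cdot)$, on a bundle of rank at least $9m$. We claim that $Q$ is small on some unit section. Choose a unit section $v_1$, pass to a subbundle of corank two which is orthogonal to $v_1$ and on which $Q(v_1,\cdot)$ is small, and repeat. This gives orthonormal sections $v_1,\dots,v_{4m}$ with $Q(v_j,v_k)$ small for $j\ne k$.

By \textsc{Sard's} theorem we can add small constants to the functions $Q(v_j)$ to get functions $a_j$ of which no $2m$ are real at the same point. Hence at every point both members of some pair $(a_{2j-1},a_{2j})$ are nonreal. Put $b(a)=|\im a|/\sqrt a$ for $a\notin\R$, using the principal branch, and $b(a)=0$ for $a\in\R$. This function is continuous on $\C$ and $a\,b(a)^2=(\im a)^2$. The continuous functions
$$c_{2j-1}=|\im a_{2j}|\,b(a_{2j-1}),\qquad c_{2j}=\sqrt{-1}\,|\im a_{2j-1}|\,b(a_{2j})$$
have no common zero and satisfy $\sum a_jc_j^2=0$. So $Q$ is small on the normalization of $\sum c_jv_j$. Smoothing this section proves the claim.

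If the rank is at least $9m+2k$, we can apply the claim $k$ times, passing each time to a subbundle of corank two as above. We get $k$ orthonormal sections on whose span $Q$ is small.

Now choose a subbundle of $T$ of rank at least $35m$ on which $\ell_1$ and $\ell_2$ are small. In it choose $13m$ orthonormal sections on whose span $Q_1$ is small. In that span choose $2m$ orthonormal sections on whose span $Q_2$ is small.
\end{proof}

\section{Proof of Lemma \ref{l:push}}\label{s:push}

We increase $|G|^2$ on the boundary in many short steps. The fibers of $s$ may be singular, and the steps can be of uniform length only if the boundary values stay away from the singularities. We therefore keep track of a second function.

The set where $\partial_zs$ is not surjective is analytic in the Stein manifold $W\times\C^N$. It is thus the common zero set of finitely many holomorphic functions. Let $\delta$ be the sum of the squares of their absolute values, and put
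$$Z=\{(x,z)\in P\times\C^N:s(w,z)=y,\ \delta(w,z)>0\}.$$
Over the manifold $Z$ we have the bundle $T=\ker\partial_zs\subset\C^N$, of rank $N-n\ge35m+2$.

For small $v\in T_{(x,z)}$ the implicit function theorem gives a point
$$\Phi(x,z,v)\in z+v+T_{(x,z)}^\perp,\qquad s(w,\Phi(x,z,v))=y,\qquad\Phi=z+v+O(|v|^2).$$
The map $\Phi$ is smooth on a neighborhood $\mathcal N$ of the zero section of $T$ and is holomorphic in $v$. We take $\mathcal N$ so small that $\partial_zs(w,\Phi(x,z,v))$ maps $T_{(x,z)}^\perp$ isomorphically onto $T_yY$.

Take $D$ and $u_\nu$ from Lemma \ref{l:tight}, and let $\delta_0>0$ be the minimum of $\delta(w,G(x))$ on $\partial D$. The set
$$\mathcal K=\{(x,z)\in Z:x\in\partial D,\ |z|\le R+2,\ \delta(w,z)\ge\delta_0/2\}$$
is compact. Expand $|\Phi|^2$ and $\delta(w,\Phi)$ to second order in $v$. The Levi form of the first function at $v=0$ is $|v|^2$, and that of the second is nonnegative. So there are smooth linear forms $\ell_1,\ell_2$ and quadratic forms $Q_1,Q_2$ on $T$, and constants $r_0>0$ and $C\ge1$, with the following property. For $(x,z)\in\mathcal K$ and $|v|\le r_0$ we have $(x,z,v)\in\mathcal N$ and
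\begin{equation}\label{e:taylor}
\begin{aligned}
|\Phi(x,z,v)|^2&\ge|z|^2+|v|^2-|\ell_1(v)|-|Q_1(v)|-C|v|^3,\\
\delta(w,\Phi(x,z,v))&\ge\delta(w,z)-|\ell_2(v)|-|Q_2(v)|-C|v|^3 .
\end{aligned}
\end{equation}
Fix $0<r<r_0$ so small that, with $k=\lceil 8(R+1)^2/r^2\rceil$,
$$16Cr\le1\qquad\text{and}\qquad 2Cr^3k<\delta_0/2 .$$

We construct $s$-sections $G=G_0,G_1,\dots,G_k$ near $\overline D$, with equivalent tracks over $\overline D$ and with $|G_{j+1}-G_j|<\varepsilon/k$ on $K$. Writing
$$\mu_j=\min_{\partial D}|G_j|^2,\qquad\delta_j=\min_{\partial D}\delta(w,G_j),$$
we shall arrange that
\begin{equation}\label{e:gain}
\mu_{j+1}\ge\min\{\mu_j+r^2/8,\ (R+1)^2-1\},\qquad\delta_{j+1}\ge\delta_j-2Cr^3 .
\end{equation}
These inequalities keep $\delta_j>\delta_0/2$ for all $j\le k$ and give $\mu_k\ge(R+1)^2-1>R^2$. So $\widetilde G=G_k$ will prove the lemma. Suppose that $G_j$ has been constructed and $j<k$.

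\medskip
\emph{A smooth family of pushes.} Pull $T$ back to $\overline D$ by $x\mapsto(x,G_j(x))$. Apply Lemma \ref{l:frame} over $\partial D$ with $\eta=r^3/4$, and extend $e_1,\dots,e_{2m}$ to smooth sections over $\overline D$. If $x\in\partial D$ and $|G_j(x)|\le R+2$, then $(x,G_j(x))\in\mathcal K$. We can therefore choose a smooth function $\chi\colon\overline D\to[0,1]$, equal to $1$ on $\partial D\cap\{|G_j|\le R+1\}$ and supported in $\{|G_j|<R+2\}$ so close to $\partial D$ that
$$A(x,t)=\Phi\Bigl(x,\,G_j(x),\,r\chi(x)\sum_{i=1}^{2m}t_ie_i(x)\Bigr)$$
is defined on $\overline D\times\overline{\mathbb B}$. This map is smooth and is holomorphic in $t$. It satisfies $A(x,0)=G_j(x)$ and $s(w,A(x,t))=y$. For $x\in\partial D$, \eqref{e:taylor} and Lemma \ref{l:tight}(i) give
\begin{equation}\label{e:smoothgain}
\begin{aligned}
|A(x,u_\nu(x))|^2&\ge|G_j(x)|^2+\tfrac14r^2\chi(x)^2-\tfrac32Cr^3,\\
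\delta\bigl(w,A(x,u_\nu(x))\bigr)&\ge\delta(w,G_j(x))-\tfrac32Cr^3 .
\end{aligned}
\end{equation}
Where $\chi(x)=0$ these inequalities are trivial.

\medskip
\emph{Correction to a holomorphic section.} The correction has to be uniform in $\nu$, so we carry along a right inverse. Put $L(x,t)=\partial_zs(w,A(x,t))$, and let $S(x,t)$ be the inverse of its restriction to $T^\perp_{(x,G_j(x))}$. Put $J_0=\partial_yG_j$ and
$$J(x,t)=J_0(x)+S(x,t)\bigl(\id-L(x,t)J_0(x)\bigr).$$
Then $LJ=\id$, and $J$ is smooth and holomorphic in $t$. Moreover $J(x,0)=J_0(x)$ is holomorphic, because $L(x,0)J_0(x)=\id$. The triples $(x,A(x,t),J(x,t))$ form a compact subset of $\mathcal E_0$.

Over the Stein manifold $M$ the bundle $\Hom(TY,\C^N)$ is a holomorphic direct summand of a trivial bundle. So Lemma \ref{l:tight}(ii) applies to the pair $(A,J)$. Along a subsequence we get pairs $(A_\nu,J_\nu)$, holomorphic near $\overline D$, whose distance from $(A,J)(x,u_\nu(x))$ tends to zero uniformly on $\overline D$. By Lemma \ref{l:retract}, for large $\nu$ the map
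$$G^\nu(x)=\pi(x,A_\nu(x),J_\nu(x))$$
is an $s$-section near $\overline D$, and $G^\nu(x)-A(x,u_\nu(x))\to0$ uniformly on $\overline D$.

Let $G_{j+1}=G^\nu$ for a large $\nu$. Since $u_\nu\to0$ on $K$, it is close to $G_j$ there. It satisfies \eqref{e:smoothgain} with $2Cr^3$ in place of $\frac32Cr^3$. At each point of $\partial D$ either $\chi=1$ or $|G_j|>R+1$, and $2Cr^3\le r^2/8\le1$. This gives \eqref{e:gain}.

Finally, the maps $x\mapsto A(x,\sigma u_\nu(x))$, $0\le\sigma\le1$, are continuous solutions of \eqref{e:section} joining $G_j$ to $A(x,u_\nu(x))$. Their tracks lie in a compact subset of $Y$ which does not depend on $\nu$. By (T1), $\gamma_{s,G_{j+1}}\sim\gamma_{s,G_j}$ over $\overline D$ for large $\nu$. This completes the induction, and with it the proofs of Lemma \ref{l:push} and Theorem \ref{t:main}. \qed

\section{On the number of parameters and the choice of the spray}\label{s:number}

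For a connected Oka manifold $Y$ of dimension $n$, let $N(d,Y)$ be the least $N$ for which some $\Psi\colon\C^N\to Y$ has the factorization property of the Main Theorem. For example $N(d,\C^*)=1$. As soon as $Y$ has a nonzero higher homotopy group, the order of growth in our theorem is the correct one.

\begin{Thm}\label{t:lower}
If the universal covering of $Y$ is not contractible, then
$$\frac d4-n<N(d,Y)\le40(2d+n+1).$$
\end{Thm}

\begin{proof}
Suppose that $\Psi\colon\C^N\to Y$ has the factorization property for some $d\ge4N+4n$. Let $\widetilde Y$ be the universal covering and $\Omega$ the space of contractible loops at a point $y_0\in Y$. Choose a field over which $\widetilde Y$ has nonzero reduced homology, and let $e\le2n$ be the top degree of that homology.

We recall an argument of \textsc{Serre} \cite{Ser}. If $H_i(\Omega)\ne0$, then in the spectral sequence of the path fibration of $\widetilde Y$ the term $E^2_{e,i}$ is nonzero and receives no differential. It must support a nonzero one, so $H_{i'}(\Omega)\ne0$ for some $i<i'<i+e$. Hence $H_k(\Omega)\ne0$ for some $2N<k<2N+2n$.

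Choose a $k$-dimensional finite polyhedron $A\subset\R^{2k+1}$ and a map $\lambda\colon A\to\Omega$ which is nonzero on $H_k$. The set $A$ is polynomially convex and a neighborhood retract in $\C^{2k+1}$. So $\lambda$ extends to a Stein neighborhood $X_0$ of $A$. View it as a map on $X_0\times[0,1]$, and extend it to $X=X_0\times\C$ by a retraction $\C\to[0,1]$. By Theorem \ref{t:oka} it is homotopic, relative to $X_0\times\{0,1\}$, to a holomorphic map $f\colon X\to Y$.

The map $f$ is constant on $X_0\times\{0\}$, hence null-homotopic, and $\dim X=2k+2\le d$. So $f=\Psi\circ g$. The maps $g(\cdot,0)$ and $g(\cdot,1)$ take values in $F=\Psi^{-1}(y_0)$. Straightening the paths $g(x,t)$, $0\le t\le1$, shows that $\lambda$ is homotopic to the family of loops
$$t\mapsto\Psi\bigl((1-t)g(x,0)+tg(x,1)\bigr).$$
Thus $\lambda$, as a map to the loop space of $Y$, factors up to homotopy through $F\times F$. This Stein space has the homotopy type of a complex of dimension at most $2N<k$ \cite{Ham}, which contradicts the choice of $\lambda$.
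\end{proof}

We now show that Corollary \ref{c:spray} fails for some dominating sprays, however many deformations are allowed.

\begin{Prop}\label{p:example}
The map $s(y,v)=y+v+v^2(y^3-v^3)^2$ is a dominating spray on $\C$. The identity map of $\C$ cannot be obtained from a constant map by finitely many $s$-deformations.
\end{Prop}

\begin{proof}
We have $s(y,0)=y$ and $\partial_vs(y,0)=1$. It suffices to show that if $y$ and $v$ are entire functions and $f=s(y,v)$ is a nonconstant affine function, then so is $y$. Write $v(y^3-v^3)=L_1L_2L_3L_4$ with distinct linear forms $L_j$ in $(y,v)$.

If some $L_j(y,v)$ vanishes identically, then $y+v=f$, and either $v=0$ or $y=\zeta v$ with $\zeta^3=1$. In both cases $y$ is a nonzero multiple of $f$, as required.

Suppose that no $L_j(y,v)$ vanishes identically. The ratio $u=y/v$ is not constant, for otherwise $f$ would be a polynomial of degree $8$ in $v$. Put $\mu=\max(|y|,|v|)$. From $(L_1L_2L_3L_4)^2=f-y-v$ we get, on the circle of radius $r\ge1$,
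$$\sum_{j=1}^4\log\frac{\mu}{|L_j(y,v)|}\ge\frac72\log^+\mu-\frac12\log r-O(1).$$
Let $T(r)$ be the mean of $\log^+\mu$ over this circle. Up to bounded terms, $T(r)$ majorizes the Nevanlinna characteristic of $u$, and the mean of the left side is the sum of the proximity functions of $u$ at four distinct values. By the second main theorem that sum is at most $(2+o(1))T(r)$ along a sequence $r\to\infty$. Along this sequence $T(r)\le(\frac13+o(1))\log r$. But $(y,v)$ is a nonconstant entire map, so $T(r)\ge\log r-O(1)$, a contradiction.
\end{proof}

For $\mathrm{SL}_n(\C)$ and the symplectic groups, $\Psi$ can be taken to be polynomial \cite{IK,Sch}. Our construction gives no control of the growth of $\Psi$, and it leaves the following question open.

\begin{Prob}
For which smooth algebraic varieties $Y$ can the map $\Psi$ in the Main Theorem be chosen algebraic, for every $d$ and a suitable $N$?
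\end{Prob}

\end{document}
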